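\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\al}[1]{\mathbf{#1}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dent}{\models_{\mathrm d}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\newenvironment{clmproof}{\par\noindent{\it Proof of Claim~\thethm.}\ }%
{\hfill$\diamond$\par\medskip}
\let\phi=\varphi
\let\epsilon=\varepsilon

\begin{document}

\title[A characterization of dualizable algebras]
{A characterization of dualizable algebras with parallelogram terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite algebra $\al A$ with a parallelogram term is dualizable
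if and only if every congruence of finite index on a member of
$\mathsf{ISP}(\al A)$ contains a relative congruence of finite index, and that
finitely many relations then yield a duality. Together with a theorem of Moore,
this characterizes dualizability in all congruence modular varieties. In
residually small varieties the criterion becomes a finite test, which is strictly
weaker than the split centralizer condition of Kearnes and Szendrei. A
$12$-element group with constants refutes their conjecture that the latter
condition is necessary.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A finite algebra is \emph{dualizable} if it supports a natural duality for the
quasivariety it generates. A central problem of duality theory is to recognize
such algebras by their structure \cite{CD}. In congruence distributive varieties
the answer is the existence of a near unanimity term \cite{DHM}. The next class to
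consider consists of the algebras whose variety omits the tame congruence types
$\mathbf 1$ and $\mathbf 5$; it includes every finite algebra in a congruence
modular variety. Moore \cite{Moore} proved that a dualizable algebra in this class
has a cube term, or equivalently, a parallelogram term. Such a term is not enough:
Idziak showed that the group $S_3$, with all elements named by constants, is not
dualizable (see \cite[Section~6]{KS}).

Kearnes and Szendrei \cite{KS} raised the problem of finding the condition that
must be added, and proposed one for residually small varieties. To state it, let
$\al A$ be a finite algebra, $\cV=\mathsf{HSP}(\al A)$ and
$\cQ=\mathsf{ISP}(\al A)$. A \emph{relevant triple} $(\delta,\theta,\nu)$ of a
finite algebra consists of a meet irreducible congruence $\delta$, its upper cover
$\theta$, and the centralizer $\nu=(\delta:\theta)$, where $\theta/\delta$ is
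required to be abelian. The \emph{split centralizer condition} asks that for each
relevant triple of each subalgebra $\al S\le\al A$ there be congruences
$\alpha,\beta$ with
\begin{equation}\label{eq-split}
\beta\le\delta,\qquad \alpha\vee\beta=\nu,\qquad
[\alpha,\alpha]\le\alpha\wedge\beta,\qquad \al S/(\alpha\wedge\beta)\in\cQ.
\end{equation}
The main theorem of \cite{KS} says that this condition and a parallelogram term
imply dualizability. Its authors conjectured the converse for residually small
varieties omitting types $\mathbf 1$ and $\mathbf 5$. The condition was studied
further in \cite{KMS}, and Gillibert \cite{Gil} gave another proof for abelian
algebras. It cannot hold in a residually large congruence modular variety,
although Bentz and Mayr \cite{BM} found a dualizable algebra that generates such a
variety.

In this paper we find the missing condition without assuming residual smallness.
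If $\al B\in\cQ$ and $\phi\colon\al B\to\al D$ is a homomorphism, define the
\emph{rank} $\rk\phi$ to be the least $n\ge0$ for which some homomorphism
$H\colon\al B\to\al A^n$ has $\ker H\le\ker\phi$, or $\infty$ if there is none. We
say that $\al A$ satisfies the \emph{bounded factorization condition} if there is
a finite bound on the ranks of the homomorphisms from finite members of $\cQ$ onto
quotients of subalgebras of $\al A^2$. A congruence $\kappa$ of $\al B$ is a
\emph{$\cQ$-congruence} if $\al B/\kappa\in\cQ$.

\begin{thm}\label{thm-main}
The following are equivalent for a finite algebra $\al A$ with a
$k$-parallelogram term.
\begin{enumerate}
\item[(1)] $\al A$ is dualizable.
\item[(2)] For some $n$, the compatible relations of $\al A$ of arity at most $n$
entail all compatible relations of $\al A$.
\item[(3)] $\al A$ satisfies the bounded factorization condition.
\item[(4)] For each finite $\al D\in\cV$ there is a finite bound on the ranks of
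the homomorphisms from members of $\cQ$ to $\al D$.
\item[(5)] Every congruence of finite index on a member of $\cQ$ contains a
$\cQ$-congruence of finite index.
\end{enumerate}
When these conditions hold, $n$ in {\rm(2)} can be taken to be a computable
function of $|A|$ and $k$.
\end{thm}

Combining this with Moore's theorem, we get a solution to the problem of Kearnes
and Szendrei.

\begin{cor}\label{cor-main}
Let $\al A$ be a finite algebra whose variety omits types $\mathbf 1$ and
$\mathbf 5$. Then $\al A$ is dualizable if and only if it has a parallelogram term
and satisfies the bounded factorization condition. If $\al A$ is dualizable, then
it is dualized by finitely many relations.
\end{cor}

The last sentence answers the Finite Type Problem of duality theory positively for
this class. For arbitrary finite algebras the answer is negative \cite{Pit}.

In residually small varieties only finitely many algebras need to be examined. For
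congruences $\beta\le\nu$ of an algebra $\al S$, let $\al L(\al S,\nu,\beta)$ be
the subalgebra of $\al S\times\al S/\beta$ with universe
$\{(x,y/\beta):(x,y)\in\nu\}$.

\begin{thm}\label{thm-rs}
The following are equivalent for a finite algebra $\al A$ with a parallelogram
term.
\begin{enumerate}
\item[(a)] $\cV$ is residually small and $\al A$ is dualizable.
\item[(b)] $\cV$ is residually small and $\al L(\al S,\nu,[\nu,\nu])\in\cQ$ for
all $\al S\le\al A$ and all $\nu\in\Con(\al S)$.
\item[(c)] For each relevant triple $(\delta,\theta,\nu)$ of each $\al S\le\al A$
there is a congruence $\beta$ with $[\nu,\nu]\le\beta\le\delta$ and
$\al L(\al S,\nu,\beta)\in\cQ$.
\end{enumerate}
\end{thm}

The split centralizer condition implies (c), so this contains the main theorem of
\cite{KS}. The implication cannot be reversed, and therefore the conjecture of
\cite{KS} is false (Theorem~\ref{thm-counter}). Theorem~\ref{thm-rs} makes
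dualizability decidable in the setting of that conjecture. In the residually large
case we obtain only a semi-decision procedure for nondualizability; we do not know
whether the bounded factorization condition is decidable.

Section~\ref{prelim} collects background material.
Sections~\ref{reduc}--\ref{mainsec} prove Theorem~\ref{thm-main}, most of the work
going into the necessity of the condition. Section~\ref{rssec} proves
Theorem~\ref{thm-rs}, and Section~\ref{appl} contains the counterexample and other
applications. Two ideas in the sufficiency proofs have earlier sources. Deriving
entailment from a factorization through a bounded power of $\al A$ is the method
used for abelian algebras in \cite{Gil}. Adding up coordinates of the same kind,
as we do in Section~\ref{rssec}, follows \cite[Section~5]{KS} and \cite{Gil}.

\section{Preliminaries}\label{prelim}

Throughout, $\al A$ is a finite algebra with $a\ge2$ elements, and $\cV$ and $\cQ$
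are as above. We write $[n]=\{1,\dots,n\}$. If $\al B$ is a subalgebra of a direct
product, then $\eta_i$ denotes the kernel of its $i$-th projection, and
\[
\kappa_J:=\bigwedge_{i\notin J}\eta_i
\]
is the congruence of agreement outside the set $J$ of coordinates. For a
surjective homomorphism $\phi$ and a congruence $\alpha$ of its domain,
$\phi(\alpha)$ is the congruence generated by the image of $\alpha$.

``Bounded in terms of'' some numbers will always mean bounded by a computable
function of them. For example, the number of isomorphism types of algebras of size
at most $\ell$ in $\cV$ is bounded in terms of $a$ and $\ell$, because each is a
quotient of a free algebra with at most $a^{a^\ell}$ elements.

\subsection{The Commutator and Residual Smallness}
We use the following facts about congruence modular varieties; see \cite{FM}. The
commutator is symmetric, additive and below the meet, and
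$\phi([\alpha,\beta])=[\phi(\alpha),\phi(\beta)]$ for surjective $\phi$.
Perspective intervals have the same centralizer, and one is abelian exactly when
the other is. Abelian congruences permute with all congruences. Gumm's
\emph{Shifting Lemma} holds: if $\alpha\wedge\beta\le\gamma$,
$(x,y),(x',y')\in\alpha$, $(x,x'),(y,y')\in\beta$ and $(x,y)\in\gamma$, then
$(x',y')\in\gamma$.

There is a \emph{difference term} $d$, which satisfies $d(x,x,y)=y$. If $\alpha$
is abelian, then each $\alpha$-class, with any of its elements as zero, is an
abelian group in which $d(x,y,z)=x-y+z$. Moreover, $d$ is a homomorphism on the
algebra of $\alpha$-related triples. The next lemma is immediate from these
properties.

\begin{lm}\label{lm-lift}
Let $\phi\colon\al B\to\al D$ be a homomorphism in a congruence modular variety,
and let $(v,v')\in\rho\in\Con(\al B)$. Suppose $\phi(v)$ and $\phi(v')$ are
related by an abelian congruence of $\al D$. If $\phi(b)=\phi(v)$, then
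$u=d(v',v,b)$ satisfies $(u,b)\in\rho$ and $\phi(u)=\phi(v')$.
\end{lm}

\begin{thm}[{See \cite[Theorem~10.15]{FM}, \cite[Section~2.1]{KS}}]\label{thm-FM}
If $\cV$ is congruence modular, then it is residually small if and only if
$[\nu,\nu]\le\delta$ for all relevant triples $(\delta,\theta,\nu)$ of subalgebras
of $\al A$.
\end{thm}

\subsection{Entailment and Dualizability}
Let $\cR(\al A)$ be the set of compatible relations of $\al A$, that is, of
nonempty subuniverses of its finite powers. Let $\cR_n(\al A)$ consist of those of
arity at most $n$. We write $R\dent C$, and say that $R$ \emph{entails} $C$, if
$C$ can be built from $R\cup\{=\}$ by nonempty intersections, products,
permutations of coordinates and retractive projections \cite{CD}. We need only
that $\dent$ is transitive, and that it allows nonempty relations defined by
conjunctions of atomic formulas, as well as one-to-one projections.

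\begin{thm}[See \cite{Wil}, \cite{Zad}]\label{thm-WZ}
If $\cR_n(\al A)$ entails every member of $\cR(\al A)$, then $\cR_n(\al A)$ yields
a duality on $\cQ$. In particular, $\al A$ is dualizable.
\end{thm}

For the opposite direction we use a form of the ghost element method
\cite{CD,DILM}.

\begin{lm}\label{lm-ghost}
Let $\al Z\in\cQ$, let $z_1,z_2,\ldots\in Z$, and let $T$ be an integer. Suppose
that for each $h\in\Hom(\al Z,\al A)$ there is $f(h)\in A$ such that $h(z_t)=f(h)$
for all but at most $T$ values of $t$. If $\al A$ is dualizable, then some
$z\in Z$ satisfies $h(z)=f(h)$ for all $h$.
\end{lm}

\begin{proof}
The map $f$ is continuous, since $f(h)$ is the majority value among
$h(z_1),\dots,h(z_{2T+1})$. On each finite subset of $\Hom(\al Z,\al A)$ it agrees
with evaluation at some $z_t$, so it preserves all compatible relations and
partial operations. By the definition of dualizability, $f$ is an evaluation.
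\end{proof}

\subsection{Parallelogram Terms}
Let $k\ge2$. By \cite[Theorem~3.5]{KS12}, having a $k$-parallelogram term is
equivalent to having a $k$-cube term, and also to having a $(k+3)$-ary term
$\mathsf P$ that satisfies
\begin{align*}
\mathsf P(x,x,y,\ z,y,\dots,y)&=y,\\
\mathsf P(y,x,x,\ y,\dots,y,z,y,\dots,y)&=y,
\end{align*}
where in the second line $z$ may occupy any one of the last $k-1$ positions. A
variety with such a term is congruence modular \cite{BIMMVW}.

\begin{thm}[From \cite{Moore}]\label{thm-moore}
If $\cV$ omits types $\mathbf 1$ and $\mathbf 5$ and $\al A$ is dualizable, then
$\al A$ has a cube term.
\end{thm}

The following lemma is a version of the parallelogram property of critical
relations from \cite{KS12}. Let $C$ be a subuniverse of a finite product of
algebras in $\cV$, maximal with respect to omitting a tuple $w$. Call a coordinate
\emph{essential} if some member of $C$ differs from $w$ in that coordinate only.

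\begin{lm}\label{lm-rect}
Assume that $\al A$ has a $k$-parallelogram term. Divide the coordinates into two
blocks, the first containing an essential coordinate and the second containing at
least $k-1$ of them. Then
\[
(x,y),\ (x,y'),\ (x',y)\in C\quad\Longrightarrow\quad (x',y')\in C.
\]
Hence the pairs $\bigl((x,y),(x',y')\bigr)\in C^2$ with $(x,y')\in C$ form a
congruence of $\al C$, which is the join of the kernels of the projections onto
the two blocks.
\end{lm}

\begin{proof}
Write $w=(w',w'')$. If $(x',y')\notin C$, then by maximality some unary polynomial
with parameters in $C$ maps $(x',y')$ to $w$. It maps the three given tuples to
members of $C$ of the form $(u,v)$, $(u,w'')$, $(w',v)$. Choose
$w_1,\dots,w_k\in C$ witnessing $k$ distinct essential coordinates, the first in
the first block and the others in the second. The identities for $\mathsf P$ give
\[
w=\mathsf P\bigl((u,w''),(u,v),(w',v),w_1,\dots,w_k\bigr)\in C,
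\]
a contradiction. The implication just proved says that the two kernels permute,
which gives the last assertion.
\end{proof}

\section{Reduction to Independent Coordinates}\label{reduc}

Our aim in this section and the next is to turn one homomorphism of very large
rank into an obstacle to dualizability. We first extract from it a long finite
family of elements on which every homomorphism to $\al A$ is almost constant.

\begin{thm}\label{thm-reduc}
Assume that $\cV$ is congruence modular. Given $s$ and a computable function $F$,
one can compute from $a$, $s$ and $F$ a number $N$ with the following property.
Let $\al B\le\al A^n$, and let $\phi\colon\al B\to\al D$ be surjective, with
$|D|\le s$ and $\rk\phi=n\ge N$. Then there are $K\ge1$, a set $I\subseteq[n]$
with $|I|\ge F(K)$, elements $b,u_i\in B$ $(i\in I)$, and $e'\in D$ with
$e'\ne\phi(b)$, such that
\begin{enumerate}
\item[(i)] $u_i$ differs from $b$ in coordinate $i$ only, and $\phi(u_i)=e'$;
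\item[(ii)] each homomorphism $h\colon\al B\to\al A$ satisfies $h(u_i)=h(b)$ for
all but at most $K$ indices $i\in I$.
\end{enumerate}
\end{thm}

\begin{proof}
For $r\ge0$ define the following numbers, which depend on $r$. Let $q$ be the
number of equivalence relations on a set of size $a^{r+1}$, and put
\[
M=qa^{2q},\qquad K=M^2,\qquad L=M+1+rK+s^2\max(2,F(K)).
\]
By Ramsey's theorem there is a computable nondecreasing function $G$ with this
property: if the points of a set of size $G(r)$ are colored with $s^{2q}$ colors,
and its $(M+1)$-element subsets with $2^M$ colors, then some subset of size $L$ is
homogeneous for both colorings. Set $r_0=0$, $r_{j+1}=r_j+G(r_j)$, and $N=r_a+1$.

The hypothesis $\rk\phi=n$ will be used in the following form. If
$J\subseteq[n]$ and $H\colon\al B\to\al A^p$ is a homomorphism with $p<|J|$, then
\begin{equation}\label{eq-min}
\kappa_J\wedge\ker H\not\le\ker\phi.
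\end{equation}
Indeed, the left side is the kernel of a homomorphism to $\al A^{n-|J|+p}$.

\begin{clm}\label{clm-join}
There are disjoint sets $R,I_0\subseteq[n]$ with $|I_0|=G(|R|)$ such that
$\kappa_{R\cup J}=\bigvee_{i\in J}\kappa_{R\cup\{i\}}$ for all nonempty
$J\subseteq I_0$.
\end{clm}

\begin{clmproof}
Start with $R_0=\emptyset$. Given $R=R_j$, choose distinct $i_1,i_2,\dots$ outside
$R$, for as long as possible, so that
\begin{equation}\label{eq-stable}
\kappa_{R\cup\{i_1,\dots,i_l\}}\vee\eta_{i_l}
=\kappa_{R\cup\{i_l\}}\vee\eta_{i_l}\qquad\text{for each $l$.}
\end{equation}
If we reach $G(|R|)$ elements, stop and let $I_0$ be the set of these elements.
Otherwise adjoin the chosen elements to $R_j$ to form $R_{j+1}$. In that case
$|R_{j+1}|\le r_{j+1}$ and
\[
\kappa_{R_{j+1}\cup\{i\}}\vee\eta_i>\kappa_{R_j\cup\{i\}}\vee\eta_i
\qquad\text{for all $i\notin R_{j+1}$.}
\]
This cannot happen $a$ times: a coordinate $i\notin R_a$ would give a chain of
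$a+1$ congruences above $\eta_i$, while $|B/\eta_i|\le a$. So we stop at some
$R=R_j$.

Let $i$ be the member of $J\subseteq I_0$ that was chosen last. By
\eqref{eq-stable},
$\kappa_{R\cup\{i\}}\le\kappa_{R\cup J}\le\kappa_{R\cup\{i\}}\vee\eta_i$. The
modular law gives
\[
\kappa_{R\cup J}=\kappa_{R\cup\{i\}}\vee(\kappa_{R\cup J}\wedge\eta_i)
=\kappa_{R\cup\{i\}}\vee\kappa_{R\cup(J\setminus\{i\})},
\]
and the claim follows by induction on $|J|$.
\end{clmproof}

Now fix $r=|R|$ and the corresponding $q,M,K,L$. For $i\in I_0$ put
$\gamma_i=\kappa_{R\cup\{i\}}$. The kernel $\eta$ of the projection onto
$R\cup\{i\}$ meets $\gamma_i$ in $0$. By modularity, $\sigma\mapsto\sigma\vee\eta$
is one-to-one on the congruences $\sigma\le\gamma_i$, so there are at most $q$ of
them. Label them by distinct members of $[q]$, and choose $q$ pairs
$(x_{il},y_{il})$, $l\in[q]$, that generate $\gamma_i$.

The \emph{profile at $i$} of a homomorphism $h\colon\al B\to\al A$ consists of the
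values $h(x_{il}),h(y_{il})$ $(l\in[q])$ and the label of $\gamma_i\wedge\ker h$.
There are $M$ possible profiles. By the choice of $G$ there is $I_1\subseteq I_0$
of size $L$ such that
\begin{itemize}
\item the values $\phi(x_{il}),\phi(y_{il})$ do not depend on $i\in I_1$, and
\item the set $\Lambda$ of those profiles that some homomorphism has at every
index in $J$ is the same for all $(M+1)$-element sets $J\subseteq I_1$.
\end{itemize}
For $i\in I_1$, let $\rho_i$ be the meet of $\gamma_i$ with the kernels of all
homomorphisms $\al B\to\al A$ whose profile at $i$ belongs to $\Lambda$.

\begin{clm}\label{clm-rho}
Each $h\colon\al B\to\al A$ satisfies $\rho_i\le\ker h$ for all but at most $K$
indices $i\in I_1$. On the other hand, $\rho_i\not\le\ker\phi$ for every
$i\in I_1$.
\end{clm}

\begin{clmproof}
A given $h$ has a given profile outside $\Lambda$ at no more than $M$ indices in
$I_1$. This proves the first statement.

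For the second, choose an $(M+1)$-element set $J\subseteq I_1$ containing $i$. For
each profile in $\Lambda$ choose a homomorphism that has this profile throughout
$J$, and let $\sigma$ be the meet of the kernels of these at most $M$
homomorphisms. Since the profile of $h$ at $i$ determines $\gamma_i\wedge\ker h$,
we have $\rho_i=\gamma_i\wedge\sigma$.

Put $\tau=\sigma\wedge\ker\phi$. For $j\in J$ the pairs $(x_{jl},x_{il})$ and
$(y_{jl},y_{il})$ lie in $\tau$, so $\gamma_j\le\gamma_i\vee\tau$. By
Claim~\ref{clm-join}, $\kappa_J\le\kappa_{R\cup J}\le\gamma_i\vee\tau$. Hence
\[
\kappa_J\wedge\sigma\le(\gamma_i\vee\tau)\wedge\sigma
=(\gamma_i\wedge\sigma)\vee\tau=\rho_i\vee\tau.
\]
If $\rho_i\le\ker\phi$, this contradicts \eqref{eq-min}.
\end{clmproof}

Apply Claim~\ref{clm-rho} to the projections onto the coordinates in $R$. After
discarding at most $rK$ indices, we have $\rho_i\le\kappa_{\{i\}}$ for all
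remaining $i$. For each of them choose $(v_i,v_i')\in\rho_i$ with
$\phi(v_i)\ne\phi(v_i')$. There is a set $I$ of at least $\max(2,F(K))$ indices on
which $(\phi(v_i),\phi(v_i'))$ is a fixed pair $(e,e')$. For distinct $i,j\in I$
we have $\rho_i\wedge\rho_j=0$, so $[\phi(\rho_i),\phi(\rho_j)]=0$. Thus $(e,e')$
lies in the abelian congruence $\phi(\rho_i)\wedge\phi(\rho_j)$.

Choose $b$ with $\phi(b)=e$. Lemma~\ref{lm-lift} gives elements $u_i$ with
$(u_i,b)\in\rho_i$ and $\phi(u_i)=e'$. They satisfy (i), and they satisfy (ii) by
Claim~\ref{clm-rho}.
\end{proof}

\section{Fiber Products and Chains}\label{chains}

The family in Theorem~\ref{thm-reduc} is finite, whereas Lemma~\ref{lm-ghost}
needs an infinite one. We will obtain it by linking infinitely many copies of
$\al B$ in a chain. To control the homomorphisms on the chain we need two lemmas
about fiber products. In this section $\cV$ is congruence modular and all algebras
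belong to $\cV$.

Let $\al P$ and $\al P'$ be equipped with homomorphisms onto a finite algebra
$\al E$. Their fiber product $\al P\times_{\al E}\al P'$ consists of the pairs
whose entries have the same image in $\al E$. A homomorphism is \emph{over
$\al E$} if it commutes with the given maps to $\al E$. For a homomorphism
$h\colon\al P\times_{\al E}\al P'\to\al A$ and $x,x'\in P$, write $x\sim_h x'$ if
$x$ and $x'$ have the same image in $\al E$ and $h(x,y)=h(x',y)$ for some $y$ with
that image.

\begin{lm}\label{lm-shift}
If $x\sim_h x'$, then $h(x,y)=h(x',y)$ for every $y\in P'$ with the same image in
$\al E$. The relation $\sim_h$ is a congruence of $\al P$ of index at most $a|E|$.
\end{lm}

\begin{proof}
The first statement is the Shifting Lemma, applied to $\ker h$ and the two
projection kernels. It implies that $\sim_h$ is transitive. Reflexivity, symmetry
and compatibility follow from the definition. If we fix one $y_e\in P'$ over each
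$e\in E$, then the class of an element $x$ over $e$ is determined by $e$ and
$h(x,y_e)$.
\end{proof}

\begin{lm}\label{lm-star}
Let $\lambda$ be a congruence of finite index on an algebra $\al B$, and let
$\al E=\al B/\lambda$. There is a congruence $\lambda^*\le\lambda$, of index
bounded in terms of $a$ and $|E|$, with the following property. Whenever
$\Delta\colon\al B\to\al P$ and $\Delta'\colon\al B\to\al P'$ are homomorphisms
over $\al E$, and $h\colon\al P\times_{\al E}\al P'\to\al A$ is a homomorphism,
there is a homomorphism $g\colon\al B\to\al A$ such that
\[
\Delta(x)\sim_h\Delta(x')\iff g(x)=g(x')
\qquad\text{for all $(x,x')\in\lambda^*$.}
\]
\end{lm}

\begin{proof}
Consider the algebras $\al U$ of size at most $a|E|$ equipped with a homomorphism
to $\al E$. Up to isomorphism over $\al E$, their number is bounded in terms of
$a$ and $|E|$. For each isomorphism type that admits a homomorphism
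$\al B\to\al U$ over $\al E$, choose one such homomorphism. Let $\lambda^*$ be the
meet of $\lambda$ and the kernels of the chosen maps.

Given $h$, apply Lemma~\ref{lm-shift} with the two factors interchanged. We get a
quotient $\al U$ of $\al P'$ over $\al E$, of size at most $a|E|$, such that $h$
induces a homomorphism $\bar h\colon\al P\times_{\al E}\al U\to\al A$. Composing
$\Delta'$ with the quotient map shows that $\al B$ maps to $\al U$ over $\al E$.
Hence there is $\chi\colon\al B\to\al U$ over $\al E$ with $\lambda^*\le\ker\chi$.
Put $g(x)=\bar h(\Delta(x),\chi(x))$. If $(x,x')\in\lambda^*$ and $y\in P'$
represents $\chi(x)=\chi(x')$, then $g(x)=h(\Delta(x),y)$ and
$g(x')=h(\Delta(x'),y)$. Now use Lemma~\ref{lm-shift}.
\end{proof}

\begin{thm}\label{thm-chain}
Assume that $\al A$ has a $k$-parallelogram term. For each $s$ there is a number
$N(a,k,s)$, computable from its arguments, with the following property. If some
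homomorphism from a finite member of $\cQ$ to an algebra of size at most $s$ has
rank at least $N(a,k,s)$, then there are $\al Y\in\cQ$, a homomorphism $\psi$ from
$\al Y$ onto a finite algebra, elements $y,y_1,y_2,\ldots\in Y$ and an integer $T$
such that
\begin{enumerate}
\item[(I)] $\psi(y_t)\ne\psi(y)$ for all $t$, and
\item[(II)] each homomorphism $h\colon\al Y\to\al A$ satisfies $h(y_t)=h(y)$ for
all but at most $T$ values of $t$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\phi\colon\al B\to\al D$ be the given homomorphism, and let $n$ be its rank.
We may assume that $\phi$ is onto. Replacing $\al B$ by its image under a map to
$\al A^n$ that witnesses the rank, we may also assume that $\al B\le\al A^n$; this
does not change the rank. Apply Theorem~\ref{thm-reduc} to get $K$, $I$, $b$,
$u_i$ and $e'$. The argument below requires $|I|$ to exceed a bound that is
computable from $K,a,k,s$. We take this bound as $F(K)$, and let $N(a,k,s)$ be the
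resulting $N$. References to (i) and (ii) are to Theorem~\ref{thm-reduc}.

We begin with the congruences that will link the copies of $\al B$. The graph
$\{(\phi(x),x):x\in B\}$ is a subuniverse of $\al D\times\al A^n$ that omits
$w=(e',b)$. Extend it to a subuniverse $C$ that is maximal with respect to
omitting $w$. By (i), every coordinate in $I$ is essential. For each
$(K+1)$-element set $J\subseteq I$, define a relation $\lambda_J$ on $B$ as
follows: $(x,x')\in\lambda_J$ if $\phi(x)=\phi(x')$ and $C$ contains the tuple
that agrees with $x$ on $J$ and with $(\phi(x'),x')$ elsewhere. Since
$|I\setminus J|\ge k-1$, Lemma~\ref{lm-rect} shows that $\lambda_J$ is a
congruence of index at most $sa^{K+1}$.

\begin{clm}\label{clm-links}
Let $J,J'$ be disjoint $(K+1)$-element subsets of $I$.
\begin{enumerate}
\item[(1)] For $i,i'\in I$, we have $(u_i,u_{i'})\in\lambda_J$ if and only if both
or neither of $i,i'$ belong to $J$.
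\item[(2)] $\kappa_{J\cup J'}\wedge\lambda_J=\kappa_{J\cup J'}\wedge\lambda_{J'}$.
\end{enumerate}
\end{clm}

\begin{clmproof}
In (1), the tuple to be tested for membership in $C$ is $(e',u_i)$ if both indices
are in $J$, and $(e',u_{i'})$ if neither is. If $i\notin J$ and $i'\in J$, it is
$w$. The remaining case follows by symmetry. For (2), let $x,x'$ agree outside
$J\cup J'$ and have the same image under $\phi$. Then the tuple that tests
$(x,x')\in\lambda_J$ is the same as the tuple that tests $(x',x)\in\lambda_{J'}$.
\end{clmproof}

\begin{clm}\label{clm-ramsey}
There are disjoint sets $J,I_0,J'\subseteq I$, with $|J|=|J'|=K+1$ and $|I_0|$ as
large as we wish, such that
\begin{itemize}
\item the $u_i$ with $i\in I_0\cup J'$ lie in one class of $\lambda_J^*$, and
\item the $u_i$ with $i\in I_0\cup J$ lie in one class of $\lambda_{J'}^*$.
\end{itemize}
\end{clm}

\begin{clmproof}
Color each subset $\{i_1<\dots<i_{K+3}\}$ of $I$ by the truth values of the two
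statements
\[
(u_{i_{K+2}},u_{i_{K+3}})\in\lambda^*_{\{i_1,\dots,i_{K+1}\}},\qquad
(u_{i_1},u_{i_2})\in\lambda^*_{\{i_3,\dots,i_{K+3}\}}.
\]
Take a large homogeneous set. Let $J$ consist of its first $K+1$ elements, $J'$ of
its last $K+1$ elements, and $I_0$ of the rest. The indices of $\lambda_J^*$ and
$\lambda_{J'}^*$ are bounded in terms of $K,a,s$. So, if $I_0$ is large enough,
each statement is true for some subset of the homogeneous set, and hence for all.
\end{clmproof}

Let $\al X$ be the algebra of all eventually constant sequences $(x_1,x_2,\dots)$
of elements of $B$ such that
\[
(x_t,x_{t+1})\in\lambda_J\ \text{ for odd $t$},\qquad
(x_t,x_{t+1})\in\lambda_{J'}\ \text{ for even $t$}.
\]
Let $\omega$ be the congruence that relates two sequences if they are eventually
equal and their $t$-th entries are $\kappa_{J\cup J'}$-related for every $t$. Put
$\al Y=\al X/\omega$. The congruence $\omega$ is an intersection of kernels of
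homomorphisms to $\al A$, namely the coordinates of the eventual value and the
coordinates of each $x_t$ outside $J\cup J'$. Thus $\al Y\in\cQ$. We regard
homomorphisms on $\al Y$ as homomorphisms on $\al X$ that are constant on
$\omega$-classes.

If two sequences are $\omega$-related, then their $t$-th entries are related by
$\lambda:=\lambda_J\wedge\lambda_{J'}$ for every $t$. This is clear for large $t$.
If it holds for $t+1$, then the $t$-th entries are related by one of
$\lambda_J,\lambda_{J'}$, and hence by both, by Claim~\ref{clm-links}(2).
Therefore $\psi(x_1,x_2,\dots)=x_1/\lambda_J$ defines a homomorphism of $\al Y$
onto $\al B/\lambda_J$.

Fix $v=u_j$ with $j\in J$ and $v'=u_{j'}$ with $j'\in J'$. For $m\in I_0$ and even
$t$, define
\[
y=(v,v,\dots),\qquad y^{t,m}=(v',\dots,v',u_m,v,v,\dots),
\]
with $u_m$ in position $t$. By Claim~\ref{clm-links}(1), these sequences belong to
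$\al X$ and $\psi(y^{t,m})\ne\psi(y)$. For $h\colon\al Y\to\al A$ and even $t$,
put
\[
W(h,t)=\{m\in I_0:h(y^{t,m})\ne h(y)\}.
\]

\begin{clm}\label{clm-few}
$|W(h,t)|\le2K$.
\end{clm}

\begin{clmproof}
Cutting the sequences between positions $t-1$ and $t$ represents $\al X$ as the
fiber product, over $\al B/\lambda_J$, of the algebra of initial segments and the
algebra of tails. Apply Lemma~\ref{lm-star} to $h$ and the two diagonal maps
$\Delta,\Delta'$, and let $g\colon\al B\to\al A$ be the resulting homomorphism.

For $i\in J'$, the segment $\Delta(u_i)$ differs from $\Delta(v')$ only in
coordinates from $J'$. As $h$ is constant on $\omega$-classes,
$\Delta(u_i)\sim_h\Delta(v')$. By Claim~\ref{clm-ramsey}, $g(u_i)=g(v')$ for all
$i\in J'$. Since $|J'|>K$, (ii) forces $g(v')=g(b)$. By (ii) again, all but at
most $K$ of the $m\in I_0$ have $g(u_m)=g(v')$, and so
$\Delta(u_m)\sim_h\Delta(v')$. For these $m$,
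\[
h(y^{t,m})=h(\underbrace{u_m,\dots,u_m}_{t},v,v,\dots).
\]
Now cut between positions $t$ and $t+1$, where the link is $\lambda_{J'}$. The
same argument, with $J$ and $v$ in place of $J'$ and $v'$, shows that the right
side equals $h(y)$ for all but at most $K$ of the $m\in I_0$.
\end{clmproof}

It remains to choose one $m$ that works for all $h$. Put
$T=(K+1)\,|\Con(\al B)|$.

\begin{clm}\label{clm-uniform}
There is $m\in I_0$ such that, for every $h\colon\al Y\to\al A$, fewer than $T$
even numbers $t$ have $m\in W(h,t)$.
\end{clm}

\begin{clmproof}
Let $\al E=\al B/\lambda$. For even $t$, separating position $t$ from all the
others represents $\al X$ as a fiber product over $\al E$ with first factor
$\al B$. Lemma~\ref{lm-shift} gives a congruence $\sigma_{h,t}\le\lambda$ of
$\al B$, of index at most $a|E|$. Replacing the $t$-th entry of a member of
$\al X$ by a $\lambda$-related element leaves the value of $h$ unchanged exactly
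when the two elements are $\sigma_{h,t}$-related.

The elements $u_i$ $(i\in I_0)$ are all $\lambda$-related. Looking at the
sequences $y^{t,i}$, we see that one class of $\sigma_{h,t}$ contains $u_i$ for
precisely those $i\in I_0$ that are not in $W(h,t)$. Call it the \emph{main
class}. As $|I_0|>4K$, it is the class containing the majority of these elements.
So the main class and $W(h,t)$ are determined by $\sigma_{h,t}$.

Suppose the claim fails. Then for each $m\in I_0$ there are a homomorphism $h_m$,
a congruence $\sigma_m$ and a set $W_m\ni m$ such that
$\sigma_{h_m,t}=\sigma_m$ and $W(h_m,t)=W_m$ for at least $K+1$ even values of
$t$. Consider $\al B/\sigma_m$ together with its map to $\al E$ and its main
class. The number of isomorphism types of these structures is bounded in terms of
$K,a,s$. Hence, if $I_0$ is large enough, they are all isomorphic for $m$ in a set
$I_1\subseteq I_0$ with
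\[
|I_1|=3K+(4K+1)(K+1).
\]

Fix $m_0\in I_1$. Write $h=h_{m_0}$ and $\sigma=\sigma_{m_0}$, let $Z$ be the main
class of $\sigma$, and choose distinct even $t_1,\dots,t_{K+1}$ with
$\sigma_{h,t_r}=\sigma$. For each $m\in I_1$ the isomorphism gives a homomorphism
$\chi_m\colon\al B\to\al B/\sigma$ over $\al E$ such that, for $i\in I_0$,
\begin{equation}\label{eq-chi}
\chi_m(u_i)=Z\iff i\notin W_m.
\end{equation}

Let $g_0(x)=h(x,x,\dots)$. Delete from $I_1$ the members of $W_{m_0}$ and the
indices $i$ with $g_0(u_i)\ne g_0(b)$; this removes at most $3K$ indices. On the
rest, draw an arrow from $m$ to each other member of $W_m$. All outdegrees are at
most $2K$, so every nonempty induced subgraph has a vertex with at most $4K$
neighbors. A greedy choice therefore yields distinct $m_1,\dots,m_{K+1}$ with
$m_r\notin W_{m_{r'}}$ whenever $r\ne r'$.

For $x\in B$, form a sequence $\tilde x$ from $(x,x,\dots)$ by replacing the entry
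in position $t_r$ with any member of the $\sigma$-class $\chi_{m_r}(x)$, for each
$r\in[K+1]$. Then $\tilde x\in X$, because the maps $\chi_{m_r}$ are over $\al E$.
The value $g(x):=h(\tilde x)$ does not depend on the choices, because
$\sigma=\sigma_{h,t_r}$. The possible pairs $(x,\tilde x)$ form a subalgebra of
$\al B\times\al X$, so $g\colon\al B\to\al A$ is a homomorphism.

If $i\in I_0$ lies in none of $W_{m_0},\dots,W_{m_{K+1}}$, then by \eqref{eq-chi}
we may take $\tilde u_i$ to be constant, so $g(u_i)=g_0(u_i)$. There are more than
$2K$ such indices, since $|I_0|>2K(K+2)+2K$. Applying (ii) to $g$ and to $g_0$, we
get $g(b)=g_0(b)$.

Now let $i=m_r$. Then $u_i\in Z$, and \eqref{eq-chi} shows that we may take
$\tilde u_i$ to be constant except in position $t_r$, where its entry lies outside
$Z$. Consequently
\[
g(u_i)\ne g_0(u_i)=g_0(b)=g(b).
\]
This holds for $K+1$ indices $i$, contrary to (ii).
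\end{clmproof}

With $m$ as in Claim~\ref{clm-uniform}, the $\omega$-classes of $y$ and of
$y_t:=y^{2t,m}$ $(t\ge1)$ satisfy (I) and (II).
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{mainsec}

Two lemmas remain, one for each direction of the characterization.

\begin{lm}\label{lm-double}
Assume that $\cV$ is congruence modular. If there exist $\al Y$, $\psi$, $y$,
$y_t$ and $T$ as in the conclusion of Theorem~\ref{thm-chain}, then $\al A$ is not
dualizable.
\end{lm}

\begin{proof}
Let $\lambda=\ker\psi$ and $\al E=\al Y/\lambda$. The congruence $\lambda^*$ of
Lemma~\ref{lm-star} has finite index, so after passing to a subsequence we may
assume that all $y_t$ are $\lambda^*$-related. Put
$\al Z=\al Y\times_{\al E}\al Y\in\cQ$ and $z_t=(y_t,y_1)\in Z$.

Given $h\colon\al Z\to\al A$, apply Lemma~\ref{lm-star} with $\Delta$ and
$\Delta'$ the identity map of $\al Y$. By (II), the resulting homomorphism $g$
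takes the same value at all but at most $T$ terms of the sequence $(y_t)$. These
terms are $\sim_h$-related, so $h(z_t)$ takes one value $f(h)$ for all but at most
$T$ values of $t$.

If $\al A$ were dualizable, Lemma~\ref{lm-ghost} would give $(x,x')\in Z$ with
$h(x,x')=f(h)$ for all $h$. Let $h$ be one of the two projections followed by an
arbitrary $g\colon\al Y\to\al A$. We get $g(x)=g(y)$ and $g(x')=g(y_1)$. Since
$\al Y\in\cQ$, it follows that $(x,x')=(y,y_1)$. By (I), this pair is not in $Z$.
\end{proof}

\begin{lm}\label{lm-suff}
Assume that $\al A$ has a $k$-parallelogram term and satisfies the bounded
factorization condition with bound $p\ge1$. Then $\cR_{\max(k,p+2)}(\al A)$
entails every member of $\cR(\al A)$.
\end{lm}

\begin{proof}
By induction it suffices to show that $\cR_{n-1}(\al A)\dent C$ for every
compatible relation $C$ of arity $n>\max(k,p+2)$. This is clear for $C=A^n$. Any
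other $C$ is an intersection of compatible relations each of which is maximal with
respect to omitting some tuple. So assume that $C$ itself is maximal with respect
to omitting $w$.

If some coordinate is not essential, then allowing arbitrary values in that
coordinate enlarges $C$ to a compatible relation that still omits $w$. By
maximality, $C$ is then the product of $A$ and an $(n-1)$-ary compatible relation,
up to the order of coordinates.

Suppose all coordinates are essential. Write the members of $C$ as $(x,y)$ with
$x\in A^2$ and $y\in A^{n-2}$, and let $\al P$ be the projection of $\al C$ onto
the second block. Since $n-2\ge k-1$, Lemma~\ref{lm-rect} applies. The quotient
$\al D$ of $\al C$ by the congruence in that lemma is a quotient both of a
subalgebra of $\al A^2$ and of $\al P$. The map $\phi\colon\al P\to\al D$ has the
property that
\begin{equation}\label{eq-swap}
(x,y')\in C\ \text{ and }\ \phi(y)=\phi(y')\quad\Longrightarrow\quad(x,y)\in C.
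\end{equation}
Choose $H=(h_1,\dots,h_p)\colon\al P\to\al A^p$ with $\ker H\le\ker\phi$. The
graph of each $h_l$ is a compatible relation of arity $n-1$, and
$U=\{(x,H(y)):(x,y)\in C\}$ is one of arity $p+2\le n-1$. These relations entail
\[
C'=\{(x,y,z):(x,z)\in U,\ y\in P,\ z_l=h_l(y)\text{ for all }l\in[p]\}.
\]
If $(x,y,z)\in C'$, then $H(y)=z=H(y')$ for some $(x,y')\in C$, so $(x,y)\in C$ by
\eqref{eq-swap}. Conversely, each $(x,y)\in C$ has exactly one extension in $C'$.
Thus $C$ is a one-to-one projection of $C'$, and $\cR_{n-1}(\al A)\dent C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The implication (4)$\Rightarrow$(3) holds because $\al A^2$ has only finitely many
quotients of subalgebras. Lemma~\ref{lm-suff} gives (3)$\Rightarrow$(2), and
Theorem~\ref{thm-WZ} gives (2)$\Rightarrow$(1). Applying (4) to the natural map
onto a finite quotient gives (5).

It remains to derive (4) from either (1) or (5). The conclusion of
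Theorem~\ref{thm-chain} contradicts (1), by Lemma~\ref{lm-double}. It also
contradicts (5): by (II), every homomorphism from $\al Y$ to a finite power of
$\al A$ identifies $y$ with some $y_t$, so by (I) its kernel is not contained in
$\ker\psi$. Hence, under either (1) or (5), every homomorphism from a finite
member of $\cQ$ to a finite $\al D\in\cV$ has rank less than $N=N(a,k,|D|)$.

Let $\phi\colon\al B\to\al D$ with $\al B\in\cQ$ infinite. The algebra $\al B$ is
the directed union of its finite nontrivial subalgebras. On each of them, the set
of homomorphisms to $\al A^N$ whose kernel lies in $\ker\phi$ is finite and
nonempty. The inverse limit of these sets is nonempty, so $\rk\phi\le N$. This
proves (4).

Finally, Lemma~\ref{lm-suff} shows that we may take
$n=\max(k,N(a,k,a^2)+2)$ in (2).
\end{proof}

Corollary~\ref{cor-main} follows from Theorems~\ref{thm-main}, \ref{thm-WZ} and
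\ref{thm-moore}.

\section{Residually Small Varieties}\label{rssec}

In this section $\al A$ has a parallelogram term. We first prove a necessary
condition for dualizability that does not need residual smallness.

\begin{lm}\label{lm-nec}
If $\al A$ is dualizable, then $\al L(\al S,\nu,[\nu,\nu])\in\cQ$ for every finite
$\al S\in\cQ$ and every $\nu\in\Con(\al S)$.
\end{lm}

\begin{proof}
Write $\al L=\al L(\al S,\nu,[\nu,\nu])$ and $\bar x=x/[\nu,\nu]$. Let
$\al B_n\in\cQ$ be the algebra of all tuples $(x_0,\dots,x_n)$ of $\nu$-related
elements of $S$. Define $\phi_n\colon\al B_n\to\al L$ by
\[
\phi_n(x_0,\dots,x_n)=\Bigl(x_0,\ \bar x_0+\sum_{i=1}^n(\bar x_i-\bar x_0)\Bigr).
\]
The second entry is computed by iterating $d$ within a class of the abelian
congruence $\nu/[\nu,\nu]$, so $\phi_n$ is a homomorphism. By
Theorem~\ref{thm-main}(4) there are homomorphisms $H$ from $\al B_n$ to a power
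$\al A^p$, with $p$ bounded independently of $n$, such that
$\ker H\le\ker\phi_n$.

The number of congruences above $\ker H$ is also bounded independently of $n$. So
for large $n$ there are distinct $i,j\ge1$ with
$\kappa_{\{i\}}\vee\ker H=\kappa_{\{j\}}\vee\ker H$. Writing
$\kappa=\kappa_{\{i\}}$, we get
\[
[\kappa,\kappa]\le[\kappa,\kappa_{\{j\}}]\vee\ker H=\ker H.
\]
The $i$-th projection maps $\kappa$ onto $\nu$, hence maps $[\kappa,\kappa]$ onto
$[\nu,\nu]$. Also $\kappa\wedge([\kappa,\kappa]\vee\eta_i)=[\kappa,\kappa]$, by
modularity. Therefore $H$ identifies any two tuples that agree outside coordinate
$i$ and are $[\nu,\nu]$-related in coordinate $i$.

Let $\iota\colon\al B_1\to\al B_n$ send $(x,y)$ to the tuple with $y$ in
coordinate $i$ and $x$ elsewhere. Then $\phi_n\iota(x,y)=(x,\bar y)$, so
$\phi_n\iota$ maps onto $\al L$. We have just shown that
$\ker(\phi_n\iota)\le\ker(H\iota)$, and the reverse inequality holds by the choice
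of $H$. Thus $\al L$ embeds in $\al A^p$.
\end{proof}

\begin{lm}\label{lm-rs-suff}
Condition {\rm(c)} of Theorem~\ref{thm-rs} implies the bounded factorization
condition.
\end{lm}

\begin{proof}
Let $\phi\colon\al B\to\al D$ be surjective, with $\al B\in\cQ$ finite. If
$|D|\le a^2$, then $\ker\phi$ is a meet of at most $a^2$ meet irreducible
congruences. It therefore suffices to bound $\rk\phi$ in terms of $a$ when
$\delta_0=\ker\phi$ is meet irreducible. Let $\theta_0$ be the upper cover of
$\delta_0$, and put $\nu=(\delta_0:\theta_0)$.

Consider the sets $\Gamma$ of meet irreducible congruences of $\al B$ such that
$\bigwedge\Gamma\le\delta_0$ and each member of $\Gamma$ contains the kernel of a
homomorphism $\al B\to\al A$. Such sets exist because $\al B\in\cQ$. Choose one
for which $\gamma=\bigwedge\Gamma$ is maximal, and then make it irredundant.

\begin{clm}\label{clm-proj}
If $\delta\in\Gamma$ has upper cover $\theta$, then $(\delta:\theta)=\nu$, and
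$\theta/\delta$ is abelian if and only if $\theta_0/\delta_0$ is.
\end{clm}

\begin{clmproof}
Let $\epsilon=\theta\wedge\bigwedge(\Gamma\setminus\{\delta\})$. Irredundancy and
modularity give $\epsilon\vee\delta=\theta$ and $\epsilon\wedge\delta=\gamma$, so
$\epsilon$ covers $\gamma$. The congruence $\epsilon$ is the meet of
$\Gamma\setminus\{\delta\}$ and the meet irreducible congruences above $\theta$.
By the maximality of $\gamma$, we have $\epsilon\not\le\delta_0$. Hence
$\epsilon/\gamma$ is perspective with both $\theta/\delta$ and
$\theta_0/\delta_0$.
\end{clmproof}

If $\theta_0/\delta_0$ is nonabelian, then any $\delta\in\Gamma$ satisfies
$\delta\le\nu=\delta_0$, so $\rk\phi\le1$. Assume now that $\theta_0/\delta_0$ is
abelian. For each $\delta\in\Gamma$ choose a homomorphism $\pi_\delta$ of $\al B$
onto some $\al S_\delta\le\al A$ with $\ker\pi_\delta\le\delta$. It carries
$(\delta,\theta,\nu)$ to a relevant triple of $\al S_\delta$, whose last entry we
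call $\nu_\delta$. Let $\beta_\delta$ be the congruence supplied by (c), and let
$\psi_\delta\colon\al B\to\al S_\delta/\beta_\delta$ be the map induced by
$\pi_\delta$. Then
\[
[\nu,\nu]\le\bigwedge_{\delta\in\Gamma}\ker\psi_\delta\le\gamma\le\delta_0.
\]
In particular, $\phi(\nu)$ is abelian.

Choose distinct $e,e'$ related by the monolith of $\al D$, and $b\in B$ with
$\phi(b)=e$. Regard $G=e/\phi(\nu)$ as an abelian group with zero $e$, and the
class $G_\delta$ of $\psi_\delta(b)$ modulo $\nu_\delta/\beta_\delta$ as an
abelian group with zero $\psi_\delta(b)$. The tuples
$(\psi_\delta(x))_{\delta\in\Gamma}$ with $x\in b/\nu$ form a subgroup of
$\prod G_\delta$, since they are closed under $d$. Sending such a tuple to
$\phi(x)$ is a well-defined group homomorphism to $G$. Take a character
$\chi\colon G\to\mathbb Q/\mathbb Z$ with $\chi(e')\ne0$. Characters extend from
subgroups, so there are characters $\chi_\delta$ of the groups $G_\delta$ with
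\begin{equation}\label{eq-char}
\chi(\phi(x))=\sum_{\delta\in\Gamma}\chi_\delta(\psi_\delta(x))
\qquad\text{for all $x\in b/\nu$.}
\end{equation}

Partition $\Gamma$ according to the data $\al S_\delta$, $\nu_\delta$,
$\beta_\delta$, $\psi_\delta(b)$, $\chi_\delta$ and the induced isomorphism
$\al B/\nu\to\al S_\delta/\nu_\delta$. The number of blocks is bounded in terms of
$a$. For a block $\{\delta_1,\dots,\delta_r\}$, the maps
$\psi_{\delta_1},\dots,\psi_{\delta_r}$ agree modulo the abelian congruence
$\nu_{\delta_1}/\beta_{\delta_1}$. Hence
\[
\xi=\psi_{\delta_1}+\sum_{l=2}^r(\psi_{\delta_l}-\psi_{\delta_1}),
\]
computed by iterating $d$, is a homomorphism, and $(\pi_{\delta_1},\xi)$ maps
$\al B$ into $\al L(\al S_{\delta_1},\nu_{\delta_1},\beta_{\delta_1})\in\cQ$. Let
$\kappa$ be the meet of the kernels of these maps, one for each block. Then
$\kappa\le\nu$, and $\al B/\kappa$ is a member of $\cQ$ whose size is bounded in
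terms of $a$. It thus embeds in a bounded power of $\al A$, and we are done if
$\kappa\le\delta_0$.

If $x\in b/\kappa$, then for each block $\psi_{\delta_1}(x)=0$ and $\xi(x)=0$,
whence $\sum_l\psi_{\delta_l}(x)=0$. By \eqref{eq-char}, $\chi(\phi(x))=0$. So no
$x\in b/\kappa$ has $\phi(x)=e'$.

Suppose $\kappa\not\le\delta_0$. The set
$\{(\phi(v),\phi(v')):(v,v')\in\kappa\}$ is a reflexive, symmetric, compatible
relation contained in the abelian congruence $\phi(\nu)$. It is transitive, as one
sees by applying $d$ to pairs $(p,q),(q,q),(q,q')$. It is therefore a nonzero
congruence of $\al D$, and contains $(e,e')$. Lemma~\ref{lm-lift} now gives
$x\in b/\kappa$ with $\phi(x)=e'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rs}]
Lemma~\ref{lm-nec} gives (a)$\Rightarrow$(b). If (b) holds, then by
Theorem~\ref{thm-FM} we may take $\beta=[\nu,\nu]$ in (c). If (c) holds, then
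$\cV$ is residually small by Theorem~\ref{thm-FM}, and $\al A$ is dualizable by
Lemma~\ref{lm-rs-suff} and Theorem~\ref{thm-main}.
\end{proof}

\section{Applications}\label{appl}

We first compare Theorem~\ref{thm-rs} with the split centralizer condition.

\begin{cor}[From \cite{KS}]
A finite algebra that has a parallelogram term and satisfies the split centralizer
condition is dualizable.
\end{cor}

\begin{proof}
Let $\alpha,\beta$ satisfy \eqref{eq-split}, and put $\kappa=\alpha\wedge\beta$.
Then $[\nu,\nu]\le[\alpha,\alpha]\vee\beta=\beta\le\delta$. Since $\alpha/\kappa$
is abelian, $\nu=\alpha\circ\beta$. So for $(x,y)\in\nu$ there is $z$, unique
modulo $\kappa$, with $(x,z)\in\alpha$ and $(z,y)\in\beta$. The map
$(x,y/\beta)\mapsto(x,z/\kappa)$ embeds $\al L(\al S,\nu,\beta)$ in
$\al S\times\al S/\kappa\in\cQ$. Thus Theorem~\ref{thm-rs}(c) holds.
\end{proof}

Expand the language of groups by a constant $c_g$ for each $g\in S_3$. Let $\al P$
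be $S_3$ with $c_g$ interpreted as $g$. Let $\al Z$ be the two-element group with
every $c_g$ interpreted as $1$.

\begin{thm}\label{thm-counter}
The $12$-element algebra $\al A=\al P\times\al Z$ has a Maltsev term, generates a
residually small variety, and is dualizable. It does not satisfy the split
centralizer condition.
\end{thm}

\begin{proof}
The term $xy^{-1}z$ is a Maltsev term, and therefore gives a parallelogram term.
The subalgebras of $\al A$ are $\al A$ and a copy of $\al P$. Their subdirectly
irreducible quotients are, as groups, $S_3$ and $\mathbb Z_2$. In both groups the
centralizer of the monolith is abelian, so $\cV$ is residually small by
Theorem~\ref{thm-FM}.

We verify Theorem~\ref{thm-rs}(b). Note that $\al P\times\al Z^m\in\cQ$ for all
$m\ge0$; for $m\ge1$ it embeds in $\al A^m$. Let $\al S\le\al A$, and let $\nu$
correspond to the normal subgroup $N$ of $S$. If $N$ is abelian, then
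$\al L(\al S,\nu,[\nu,\nu])$ embeds in $\al S^2$. Otherwise $[N,N]$ is the derived
subgroup $S'$, which has order $3$. Then $(x,yS')\mapsto(x,x^{-1}yS')$ is an
isomorphism from $\al L(\al S,\nu,[\nu,\nu])$ onto $\al S\times N/S'$. Here $N/S'$
is an elementary abelian $2$-group in which all constants are interpreted as $1$.
So this algebra has the form $\al P\times\al Z^m$. Hence $\al A$ is dualizable.

Let $\delta$ be the congruence of $\al P$ given by the alternating group. Suppose
that $\alpha,\beta$ satisfy \eqref{eq-split} for the relevant triple
$(\delta,1,1)$. Then $\al P/(\alpha\wedge\beta)$ is a nontrivial member of $\cQ$,
so it has a homomorphism to $\al A$. The six constants are distinct in $\al A$,
which forces $\alpha\wedge\beta=0$. Now $\alpha$ is abelian, so $\alpha\le\delta$.
This gives $\alpha\vee\beta\le\delta<1$, a contradiction.
\end{proof}

The same computation recovers Idziak's example. We have
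$\al L(\al P,1,\delta)\cong\al P\times\al Z$. Every homomorphism from this algebra
to $\al P$ sends the second factor into the center of $S_3$, which is trivial. So
Theorem~\ref{thm-rs}(b) fails for $\al P$.

Residual smallness cannot be deleted from (a) and (b) in Theorem~\ref{thm-rs}. The
quaternion group $Q_8$ satisfies the rest of (b): its only nonabelian congruence
is $1$, and this gives the group $Q_8\times\mathbb Z_2^2$. Yet $Q_8$ is not
dualizable \cite{QS}. The next example shows how Theorem~\ref{thm-main} can be
used in a residually large variety.

\begin{exmp}
Let $G$ be a finite perfect group with center $Z$ such that $G/Z$ is simple, and
let $\al A$ be $G$ with all elements named by constants. We show that $\al A$ is
dualizable. For $G=\mathrm{SL}_2(5)$, for instance, $\cV$ is residually large by
Theorem~\ref{thm-FM}.

A subalgebra $\al B\le\al A^n$ is a subgroup containing the diagonal. Partition
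$[n]$ into blocks $I_1,\dots,I_m$, putting $i$ and $j$ together if $x_iZ=x_jZ$ for
all $x\in B$. Let $N_s$ consist of the members of $B$ that are central on $I_s$.
The diagonal is a maximal subgroup of $(G/Z)^2$ and $G$ is perfect, so $N_s$
projects onto $G$ in each coordinate outside $I_s$. The iterated commutator of
$[B,B]$ with all $N_s$ $(s\ne r)$ is therefore the group $G_r\cong G$ of tuples
that are constant on $I_r$ and trivial elsewhere. It follows that
$B=G_1\times\dots\times G_m\times W$ with $W\le Z^n$.

Let $\phi\colon\al B\to\al D$ with $\al D$ finite. The nontrivial groups
$\phi(G_r)$ are nonabelian and commute with each other, so they are distinct, and
there are at most $2^{|D|}$ of them. The abelian group $\phi(W)$ embeds in
$Z^{|D|}$. Thus $\phi$ factors through a homomorphism to $G^p\times Z^{|D|}$,
where $1\le p\le2^{|D|}$ and the constants lie on the diagonal of $G^p$. This
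algebra embeds in $\al A^{p+|D|}$ by
\[
(g_1,\dots,g_p,z_1,\dots,z_{|D|})\mapsto
(g_1,\dots,g_p,g_1z_1,\dots,g_1z_{|D|}).
\]
So the bounded factorization condition holds.
\end{exmp}

Our last application concerns algorithms.

\begin{cor}
Consider finite algebras of finite signature whose varieties omit types
$\mathbf 1$ and $\mathbf 5$.
\begin{enumerate}
\item[(1)] Dualizability is decidable for those that generate residually small
varieties.
\item[(2)] There is an algorithm that, given any algebra in this class, halts
exactly when the algebra is not dualizable.
\end{enumerate}
\end{cor}

\begin{proof}
The existence of a cube term is decidable \cite{KZ}. If there is none, apply
Theorem~\ref{thm-moore}. Otherwise find $k$ such that $\al A$ has a
$k$-parallelogram term. For (1), test the finitely many instances of
Theorem~\ref{thm-rs}(c). For (2), search for a homomorphism of rank at least
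$N(a,k,a^2)$ from a finite member of $\cQ$ onto a quotient of a subalgebra of
$\al A^2$. By Theorems~\ref{thm-main} and \ref{thm-chain} and
Lemma~\ref{lm-double}, one exists exactly when $\al A$ is not dualizable.
\end{proof}

A computable bound on the size of the smallest algebra found by this search would
make dualizability decidable throughout the class. Our arguments do not supply
such a bound.

\begin{thebibliography}{99}

\bibitem{BM} W.~Bentz and P.~Mayr, \emph{Supernilpotence prevents dualizability},
J. Aust. Math. Soc. \textbf{96} (2014), 1--24.

\bibitem{BIMMVW} J.~Berman, P.~Idziak, P.~Markovi\'c, R.~McKenzie, M.~Valeriote
and R.~Willard, \emph{Varieties with few subalgebras of powers}, Trans. Amer.
Math. Soc. \textbf{362} (2010), 1445--1473.

\bibitem{CD} D.~M. Clark and B.~A. Davey, \emph{Natural Dualities for the Working
Algebraist}, Cambridge University Press, 1998.

\bibitem{DHM} B.~A. Davey, L.~Heindorf and R.~McKenzie, \emph{Near unanimity: an
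obstacle to general duality theory}, Algebra Universalis \textbf{33} (1995),
428--439.

\bibitem{DILM} B.~A. Davey, P.~M. Idziak, W.~A. Lampe and G.~F. McNulty,
\emph{Dualizability and graph algebras}, Discrete Math. \textbf{214} (2000),
145--172.

\bibitem{FM} R.~Freese and R.~McKenzie, \emph{Commutator Theory for Congruence
Modular Varieties}, Cambridge University Press, 1987.

\bibitem{Gil} P.~Gillibert, \emph{Finite Abelian algebras are dualizable},
arXiv:1503.02651.

\bibitem{KZ} A.~Kazda and D.~Zhuk, \emph{Existence of cube terms in finite
algebras}, Algebra Universalis \textbf{82} (2021).

\bibitem{KMS} K.~A. Kearnes, C.~Meredith and \'A.~Szendrei, \emph{Neutrabelian
algebras}, arXiv:2007.07198.

\bibitem{KS12} K.~A. Kearnes and \'A.~Szendrei, \emph{Clones of algebras with
parallelogram terms}, Internat. J. Algebra Comput. \textbf{22} (2012).

\bibitem{KS} K.~A. Kearnes and \'A.~Szendrei, \emph{Dualizable algebras with
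parallelogram terms}, arXiv:1502.02192.

\bibitem{Moore} M.~Moore, \emph{Naturally dualizable algebras omitting types
$\mathbf 1$ and $\mathbf 5$ have a cube term}, arXiv:1403.7677.

\bibitem{Pit} J.~G. Pitkethly, \emph{Uncountably many dualisable algebras},
Internat. J. Algebra Comput. \textbf{21} (2011).

\bibitem{QS} R.~Quackenbush and Cs.~Szab\'o, \emph{Nilpotent groups are not
dualizable}, J. Aust. Math. Soc. \textbf{72} (2002), 173--179.

\bibitem{Wil} R.~Willard, \emph{New tools for proving dualizability}, in:
Dualities, Interpretability and Ordered Structures (Lisbon, 1997), 1999, 69--74.

\bibitem{Zad} L.~Z\'adori, \emph{Natural duality via a finite set of relations},
Bull. Austral. Math. Soc. \textbf{51} (1995), 469--478.

\end{thebibliography}

\end{document}
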